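# Lifespan and Convergence for the Anisotropic Willmore and Surface Diffusion Flows

Claude

*Autonomous unpublished manuscript*

## Abstract

A smooth, uniformly convex surface tension determines two fourth order evolutions of closed surfaces in $\mathbb R^3$, the anisotropic Willmore flow and anisotropic surface diffusion. For both flows we bound the lifespan from below in terms of the initial concentration of curvature. We then prove global existence and exponential convergence to a Wulff shape when the trace-free anisotropic shape operator is small in $L^2$. The initial surface need not be convex, and the surface tension need not be symmetric or nearly isotropic. For the Willmore flow with arbitrary initial energy, the only obstruction to this convergence is a complete non-umbilic critical surface of no larger energy. As a consequence, the $8\pi$ threshold for spheres is stable under anisotropic perturbation.

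## Introduction

Between 2001 and 2004, E. Kuwert and R. Schätzle developed the long-time theory of the Willmore flow. They estimated the lifespan by the concentration of curvature [KS02] and proved convergence to a round sphere for small energy [KS01]. Later they showed that energy at most $8\pi$ suffices for spheres [KS04], and Blatt [Bl] found that this constant is optimal. Wheeler [Wh] proved the small energy theorem for surface diffusion. Convergence from data close to a sphere in stronger norms had been shown in [EMS, Sim]. The method has since been carried to Riemannian ambient spaces [Li] and to flows of higher order [MPWW].

These results concern isotropic energies. For a crystal the surface tension depends on the normal, and the Wulff shape replaces the sphere. The corresponding surface diffusion law is discussed in [CT]. Clarenz [Cl] introduced an anisotropic Willmore functional and showed that the Wulff shape minimizes it. Both flows have been studied numerically, see [BGN, Ob, PPR]. We know of no lifespan estimate or small energy theorem for either of them, and the aim of this paper is to prove both.

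We fix the following *data*.

- A smooth function $\gamma>0$ on $S^2$, extended $1$-homogeneously, such that $G=D^2\gamma(\nu)|_{\nu^\perp}$ is positive definite for all $\nu\in S^2$.
- A smooth weight $m>0$ and a smooth mobility $\beta>0$ on $S^2$.
- A smooth field $B(\nu)$ of positive definite symmetric endomorphisms of $\nu^\perp$.

Let $f:\Sigma\to\mathbb R^3$ be an immersion with unit normal $\nu$ and shape operator $A$, so that $d\nu=df\circ A$. The anisotropic shape operator $S=GA$ has real eigenvalues $\kappa_1,\kappa_2$. We put $H=\kappa_1+\kappa_2$ and

$$
\mathcal W(f)=\frac14\int_\Sigma m(\nu)H^2\,d\mu,\qquad 
\mathcal E(f)=\frac14\int_\Sigma m(\nu)(\kappa_1-\kappa_2)^2\,d\mu .
$$

Both energies are scale invariant. Clarenz's functional is the case $m=1$. On a closed surface of genus $\mathfrak g$ the Gauss map has degree $1-\mathfrak g$, and therefore

$$
\mathcal W=\mathcal E+(1-\mathfrak g)W_0,\qquad W_0=\int_{S^2}m\det G .\tag{0.1}
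$$

Let $\mathbf W\nu$ be the $L^2$ gradient of $\mathcal W$. We consider $\partial_tf=V\nu$ with

$$
\text{(W)}\quad V=-\beta(\nu)\,\mathbf W,\qquad\qquad 
\text{(SD)}\quad V=\operatorname{div}\big(B(\nu)\nabla H\big).
$$

A *flow* means a maximal smooth solution $f:\Sigma\times[0,T)\to\mathbb R^3$ on a closed connected oriented surface. An immersion is *critical* if $\mathbf W=0$ and *umbilic* if $\kappa_1\equiv\kappa_2$. It is a *Wulff surface* if $\nu:\Sigma\to S^2$ is a diffeomorphism and $f=p+r\,D\gamma\circ\nu$ with $p\in\mathbb R^3$ and $r\ne0$. Negative $r$ gives the reflected Wulff shape with its inner normal.

The first chapter collects the variational formulas. In the second we adapt the localized energy method of [KS02]. Since the coefficients now depend on $\nu$, the evolution equations contain quadratic terms, and differentiating them produces arbitrarily high powers of $A$.

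**Definition.** The curvature concentration of a flow is

$$
\chi(\varrho,t)=\sup_{x\in\mathbb R^3}\int_{f_t^{-1}(B_\varrho(x))}|A|^2\,d\mu .
$$

**Theorem 1** (Lifespan estimate). *There are $\varepsilon_0\in(0,1]$ and $c_0,C_0>0$, depending only on the data, with the following property. If a flow (W) or (SD) satisfies $\chi(\varrho,0)\le\varepsilon\le\varepsilon_0$, then*

$$
T>c_0\varrho^4\qquad\text{and}\qquad\chi(\varrho,t)\le C_0\varepsilon\quad\text{for }t\le c_0\varrho^4 .
$$

*If also $\int|A|^2d\mu\le\Lambda$ at $t=0$, then $\|\nabla^kA\|_\infty\le C(k,\Lambda)\,t^{-(k+1)/4}$ for $0<t\le c_0\varrho^4$.*

The third chapter treats convergence. The isotropic proofs in [KS01, Wh] rest on coercive estimates for the trace-free curvature, which come from a favourable sign in Simons' identity. An anisotropy adds terms of the same order that have no sign. We replace those estimates by the following observation. If little energy is dissipated, then curvature present at the concentration scale is still there after the flow has become smooth at that scale.

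**Theorem 2** (Convergence for small energy). *There is $\varepsilon_*>0$, depending only on the data, such that every flow (W) or (SD) with $\mathcal E(f_0)<\varepsilon_*$ exists for all time and converges smoothly and exponentially to a Wulff surface.*

For (W) we can identify the obstruction at any energy. Let $\mathcal C$ be the class of complete, connected, non-umbilic critical immersions with $\sup|A|<\infty$ and $\int|A|^2d\mu<\infty$. Put $\mathcal E_*=\inf_{\mathcal C}\mathcal E$.

**Theorem 3** (Blow-up and energy threshold).

1. *Every flow (W) either converges as in Theorem 2, or has rescaled time slices, at times tending to $T$, that converge in the pointed smooth sense to some $\hat f\in\mathcal C$ with $\mathcal E(\hat f)\le\lim_{t\to T}\mathcal E(f_t)$.*
2. *We have $\mathcal E_*>0$, and the first alternative holds whenever $\mathcal E(f_0)<\mathcal E_*$.*
3. *For each $\delta>0$ there is a $C^\infty(S^2)$ neighbourhood of $(\gamma,m)=(1,1)$ in which, for any $\beta$, the flow of every immersed sphere with $\mathcal W(f_0)\le8\pi-\delta$ converges to a Wulff surface.*

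**Remark.** By [Bl], the number $8\pi$ in part 3 cannot be increased. We do not determine $\mathcal E_*$ for general $\gamma$, and $\varepsilon_*$ is not explicit. Static estimates for almost umbilic surfaces in the anisotropic setting are due to De Rosa and Gioffrè, for convex surfaces [DG1] and for supercritical exponents [DG2]. They are not needed here.

# 1. Foundations

## 1.1 Notation and conventions

Constants $c,C>0$ depend on the data and on the order of differentiation, and on $\Lambda$ where a bound $\Lambda$ is in force. Integrals over $\Sigma$ are taken with respect to $\mu$.

We identify $T\Sigma$ with $\nu^*TS^2$ by $df$. The two connections agree, so a tensor field $\Phi$ on $S^2$ satisfies $\nabla(\Phi(\nu))=(\nabla^{S^2}\Phi)(\nu)*A$. Here $*$ denotes a universal contraction. We write $P_w$ for any finite sum of terms

$$
\Phi(\nu)*\nabla^{i_1}A*\dots*\nabla^{i_l}A,\qquad l\ge2,\quad \sum_j(i_j+1)=w,
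$$

with $\Phi$ determined by the data. Thus $\nabla P_w=P_{w+1}$.

Let $S^\circ=S-\frac12H\,\mathrm{id}$. Since $S$ is self-adjoint for $\langle G^{-1}\cdot,\cdot\rangle$, the quantities $|S^\circ|^2$ and $(\kappa_1-\kappa_2)^2$ are comparable. By (0.1), every closed surface satisfies

$$
\int|A|^2\le C(1+\mathcal E).\tag{1.1}
$$

Both flows are invariant under translations and under the scaling $f\mapsto\lambda f(\cdot,\lambda^{-4}t)$, which preserves $\iint V^2\,d\mu\,dt$. They are also invariant under $(f,\nu)\mapsto(-f,\nu)$.

## 1.2 Basic facts

The map $\xi=D\gamma(\nu)$ satisfies $d\xi=df\circ S$. The tangential part of $d(d\xi)=0$ is $\nabla_iS_j^k=\nabla_jS_i^k$. Taking a trace gives

$$
\nabla_kS^k_j=\nabla_jH,\qquad \nabla_k(S^\circ)^k_j=\tfrac12\nabla_jH .\tag{1.2}
$$

Under $\partial_tf=V\nu$ we have the standard formulas

$$
\partial_tg_{ij}=2VA_{ij},\quad \partial_t\nu=-\nabla V,\quad \partial_tA_{ij}=-\nabla_i\nabla_jV+VA_{ik}A^k_j,\quad \partial_td\mu=V\operatorname{tr}A\,d\mu .\tag{1.3}
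$$

**Lemma 1.1** (First variation). *We have*

$$
\mathbf W=-\tfrac12\operatorname{div}\big(G\nabla(mH)\big)+\tfrac14\operatorname{div}\big(H^2\nabla^{S^2}m\big)-\tfrac12mH\operatorname{tr}(SA)+\tfrac14mH^2\operatorname{tr}A .\tag{1.4}
$$

*For $m=\gamma$ this becomes*

$$
\mathbf W=-\frac1{2\gamma}\operatorname{div}(\gamma^2G\nabla H)-\frac14H(\kappa_1-\kappa_2)^2 .\tag{1.5}
$$

**Proof.** Differentiate $H=g^{ij}\langle\partial_i\xi,\partial_jf\rangle$ and use $\partial_t\xi=-G\nabla V$. This gives

$$
\partial_tH=-\operatorname{div}(G\nabla V)-V\operatorname{tr}(SA).
$$

Formula (1.4) follows from (1.3) by partial integration.

Write $\xi=z+\gamma\nu$ with $z=\nabla^{S^2}\gamma(\nu)$. Then $\nabla z=S-\gamma A$ and $G\nabla(\gamma(\nu))=Sz$. With (1.2) we obtain

$$
\operatorname{div}z=H-\gamma\operatorname{tr}A,\qquad 
\operatorname{div}(Sz)=\langle\nabla H,z\rangle+\operatorname{tr}S^2-\gamma\operatorname{tr}(SA).
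$$

Inserting these identities in (1.4) with $m=\gamma$ leaves

$$
\mathbf W=-\tfrac12\operatorname{div}(\gamma G\nabla H)-\tfrac12\langle\nabla H,Sz\rangle-\tfrac14H(2\operatorname{tr}S^2-H^2),
$$

which is (1.5). ∎

**Lemma 1.2.** *A complete connected umbilic immersion with $A\not\equiv0$ is a Wulff surface.*

**Proof.** By (1.2), $S=\lambda\,\mathrm{id}$ for a constant $\lambda\neq0$. Hence $\xi-\lambda f$ is constant and $A=\lambda G^{-1}$. The Gauss curvature has a positive lower bound, so $\Sigma$ is compact. Then $\nu$ is a covering of $S^2$, hence a diffeomorphism. ∎

**Compactness.** Consider complete connected immersions $f_j$ with $f_j(q_j)=0$ and uniform bounds on each $\nabla^kA$. The bound on $A$ gives a lower bound for the injectivity radius. By the Cheeger–Gromov and Arzelà–Ascoli theorems, a subsequence converges in the pointed smooth sense to a complete connected immersion. The quantities $\mathcal E$ and $\int|A|^2$ are lower semicontinuous under this convergence. If the limit is compact, then by connectedness the whole surfaces converge smoothly after reparametrization.

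# 2. Lifespan Theorem

## 2.1 Evolution equations

By (1.4), both flows have the form

$$
V=b^{ij}G^{kl}\nabla_i\nabla_jA_{kl}+P_3,\tag{2.1}
$$

with $b=\frac12\beta mG$ for (W) and $b=B$ for (SD). For normal graphs over $f_0$ this is a quasilinear, strongly parabolic scalar equation. Every smooth closed immersion therefore starts a unique flow, see [MM].

**Lemma 2.1.** *The tensor $\phi=\nabla^pA$ satisfies*

$$
\partial_t\phi+\nabla_k\nabla_i\big(b^{ij}G^{kl}\nabla_j\nabla_l\phi\big)=P_{p+5}.\tag{2.2}
$$

**Proof.** The time derivative of the Christoffel symbols has the form $\nabla(V*A)$. So (1.3) and induction give

$$
\partial_t\phi=-\nabla^{p+2}V+\sum_{i+j+k=p}\nabla^iV*\nabla^jA*\nabla^kA .
$$

By (2.1), the right side is $-b^{ij}G^{kl}\nabla^{p+2}\nabla_i\nabla_jA_{kl}+P_{p+5}$. The Codazzi and Gauss equations show that $\nabla^{p+4}A$ is symmetric in all its indices up to $P_{p+5}$. Moving $b$ and $G$ inside two derivatives also changes only the terms $P_{p+5}$. ∎

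The order of the indices in (2.2) is chosen so that the associated quadratic form is the tensor product of two positive forms. Hence, pointwise,

$$
b^{ij}G^{kl}\langle\nabla_i\nabla_k\phi,\nabla_j\nabla_l\phi\rangle\ge c|\nabla^2\phi|^2 .\tag{2.3}
$$

## 2.2 Energy and integral estimates

Fix $\tilde\eta\in C_c^\infty(B_2(0))$ with $0\le\tilde\eta\le1$ and $\tilde\eta=1$ on $B_1(0)$. For $x\in\mathbb R^3$ let $\eta=\eta_x=\tilde\eta(f-x)$. Then

$$
|\nabla\eta|\le C,\qquad|\nabla^2\eta|\le C(1+|A|),\qquad|\partial_t\eta|\le C|V| .
$$

We abbreviate $Y=|\nabla^2A|^2+|A|^2|\nabla A|^2+|A|^6$. By (2.1), $V^2\le CY$.

**Proposition 2.2.** *There is $\varepsilon_1\in(0,1]$ such that, whenever $\int_{[\eta>0]}|A|^2\le\varepsilon_1$,*

$$
\int Y\eta^4\le C\int|\nabla^2A|^2\eta^4+C\int_{[\eta>0]}|A|^2,\tag{2.4}
$$

$$
\frac d{dt}\int|A|^2\eta^4+c\int Y\eta^4\le C\int_{[\eta>0]}|A|^2 .\tag{2.5}
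$$

**Proof.** Inequality (2.4) follows from (A.1) by absorption.

For (2.5), test (2.2) for $p=0$ with $\eta^4A$ and use (2.3). There are three kinds of error terms.

First, the cutoff in the leading term contributes at most

$$
C\int|\nabla^2A|\big(\eta^3|\nabla A|+\eta^2|A|+\eta^3|A|^2\big).
$$

Second, the time derivative of $\eta$ contributes at most $C\int\eta^3|A|^2|V|$.

Third, the right side of (2.2) and the variation of the metric give $\int\eta^4A*P_5$. The only summand with a third derivative is $\Phi(\nu)*A*A*\nabla^3A$. After one partial integration it is bounded by

$$
C\int|\nabla^2A|\big(\eta^4|A||\nabla A|+\eta^4|A|^3+\eta^3|A|^2\big).
$$

The other summands are pointwise at most $C\eta^4Y^{1/2}(|A||\nabla A|+|A|^3)$.

Young's inequality now gives

$$
\frac d{dt}\int|A|^2\eta^4+c\int Y\eta^4
\le C\int(|A|^2|\nabla A|^2+|A|^6)\eta^4+C\int(|\nabla A|^2+|A|^4)\eta^2+C\int_{[\eta>0]}|A|^2 .
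$$

We have $|A|^4\eta^2\le|A|^6\eta^4+|A|^2$. Partial integration also gives, for any $\delta>0$,

$$
\int|\nabla A|^2\eta^2\le\delta\int|\nabla^2A|^2\eta^4+C_\delta\int_{[\eta>0]}|A|^2 .
$$

What remains is absorbed by (A.1) when $\varepsilon_1$ is small. ∎

The higher derivatives need no localization. Write $N_k=\|\nabla^kA\|_{L^2(\Sigma)}$ and $M=\|A\|_\infty$.

**Proposition 2.3.** *For every $p\ge0$,*

$$
\frac d{dt}N_p^2+cN_{p+2}^2\le CM^{2p+4}N_0^2 .\tag{2.6}
$$

**Proof.** By (2.2) and (2.3) it suffices to estimate $\int\nabla^pA*P_{p+5}$. Each summand has $l\ge3$ curvature factors, which carry $d=2p+6-l\le2p+3$ derivatives in total.

If one factor carries more than $\lceil d/2\rceil$ derivatives, we move one of them by partial integration. It falls either on another curvature factor or on $\Phi(\nu)$. In the second case $l$ increases by one and $d$ decreases by one. After finitely many steps, Lemma A.1 applies to every summand. Together with (A.4) it gives the bound

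$$
CM^{2p+4-d}N_{\lfloor d/2\rfloor}N_{\lceil d/2\rceil}\le C\,(M^{p+2}N_0)^{2-\frac d{p+2}}\,N_{p+2}^{\frac d{p+2}} .
$$

Since $d/(p+2)<2$, Young's inequality proves (2.6). ∎

## 2.3 Estimating the lifespan

**Proof of Theorem 1.** We scale so that $\varrho=1$.

*Step 1: concentration.* Let $\Gamma$ be the number of unit balls needed to cover a ball of radius $2$. The function $e(t)=\sup_x\int|A|^2\eta_x^4$ is continuous, and

$$
\chi(1,t)\le e(t)\le\chi(2,t)\le\Gamma\chi(1,t).
$$

Put $\varepsilon_0=\varepsilon_1/(3\Gamma^2)$. As long as $e\le3\Gamma\varepsilon$ we have $\chi(2,t)\le\varepsilon_1$, so (2.5) gives

$$
e(t)\le\Gamma\varepsilon+3C\Gamma^2\varepsilon t .
$$

With $c_0=1/(3C\Gamma)$, continuity shows that $e\le2\Gamma\varepsilon$ on $I=[0,c_0]\cap[0,T)$.

*Step 2: a bound for $A$.* Sum (2.4) and the time integral of (2.5) over $x\in\mathbb Z^3$, and apply Gronwall's lemma and (A.2). With $y=1+N_2^2$ we obtain on $I$

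$$
N_0^2\le C,\qquad M^4+\int|A|^6\le Cy,\qquad\int_Iy\,dt\le C,\tag{2.7}
$$

where $C=C(\Lambda)$. Now (2.6) for $p=2$ gives $y'\le Cy^2$. By the last bound in (2.7), $y(t)\le Cy(s)$ for $s\le t$. Averaging over $s\in[0,t]$ yields $M^4\le Cy(t)\le C/t$.

*Step 3: higher derivatives.* As in [Li], the high powers of $A$ are dealt with only after $A$ itself has been bounded. Fix $\tau>0$ and $p\ge1$. For $t\in I$ with $t\ge\tau/2$, inequalities (2.6) and (A.4) give

$$
\frac d{dt}N_p^2\le C-c\,(N_p^2)^{1+2/p}.
$$

Thus $N_p\le C(p,\Lambda,\tau)$ for $t\ge\tau$, independently of its value at $\tau/2$. By (A.2), every $\|\nabla^kA\|_\infty$ is bounded in the same way.

*Step 4: continuation.* Suppose that $T\le c_0$. Step 3, with $\Lambda$ equal to the initial total curvature, bounds all derivatives of $A$ and $V$ near $T$. By (1.3) the metrics remain uniformly equivalent, and $f_t$ converges smoothly to an immersion as $t\to T$. This standard argument uses only those bounds; see [KS02] or [Li, Section 2.6]. Short-time existence then contradicts maximality. Hence $T>c_0$.

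The hypothesis of the theorem also holds for every smaller radius. Applying Step 3 at the radius $(t/c_0)^{1/4}$ gives the stated rate for $\nabla^kA$. ∎

# 3. Blow-up and convergence

## 3.1 Dissipation and persistence of curvature

For a closed immersion, $\chi(\varrho)\to0$ as $\varrho\to0$, while $\chi(\varrho)=\int|A|^2\ge8\pi$ for large $\varrho$. At each time there is therefore a radius with

$$
\chi(\varrho,t)\le\varepsilon_0<\chi(2\varrho,t).
$$

We call it a *concentration radius*. Along (W) we have

$$
\frac d{dt}\mathcal E=-\int\beta^{-1}V^2 .\tag{3.1}
$$

The next lemma provides a substitute for (SD).

**Lemma 3.1.** *If $\chi(1,0)\le\varepsilon_0$ and $\int|A|^2\le\Lambda$ at $t=0$, then both flows satisfy*

$$
\sup_{[0,c_0]}\mathcal E+\int_0^{c_0}\!\!\int V^2\,d\mu\,dt\le C(\Lambda)\,\mathcal E(f_0).
$$

**Proof.** By (3.1), only (SD) needs an argument. This flow does not involve $m$, and different weights give comparable energies, so we take $m=\gamma$. By (1.5),

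$$
\mathbf W=-\tfrac12\gamma G^{ij}\nabla_i\nabla_jH+O(|A||\nabla H|+|A||S^\circ|^2),\qquad 
V=B^{kl}\nabla_k\nabla_lH+O(|A||\nabla H|).
$$

Two partial integrations and one commutation of derivatives give

$$
\int\gamma G^{ij}B^{kl}\,\nabla_i\nabla_jH\,\nabla_k\nabla_lH
=\int\gamma G^{ij}B^{kl}\,\nabla_j\nabla_kH\,\nabla_i\nabla_lH+R,
$$

where $|R|\le C\int(|A||\nabla H||\nabla^2H|+|A|^2|\nabla H|^2)$. The integrand on the right is at least $c|\nabla^2H|^2$, as in (2.3). Since $\frac d{dt}\mathcal E=\int\mathbf WV$, we obtain

$$
\frac d{dt}\mathcal E+c\|\nabla^2H\|_2^2\le CM^2\|\nabla H\|_2^2+CM^4\mathcal E .
$$

By (1.2) and partial integration, $\|\nabla H\|_2^2\le C\|\nabla^2H\|_2\,\mathcal E^{1/2}$. This lets us absorb the first term on the right. It also gives $\|V\|_2^2\le C\|\nabla^2H\|_2^2+CM^4\mathcal E$. Hence

$$
\frac d{dt}\mathcal E+c\|V\|_2^2\le CM^4\mathcal E .
$$

By (2.7), $\int_0^{c_0}M^4dt\le C$, and Gronwall's lemma completes the proof. ∎

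**Lemma 3.2** (Persistence of curvature). *For each $\Lambda$ there are $d_0,c_1>0$ with the following property. Suppose that at $t=0$ we have $\int|A|^2\le\Lambda$ and that $1$ is a concentration radius. If $\int_0^{c_0}\!\int V^2\le d_0$, then $\|A\|_\infty\ge c_1$ throughout $[0,c_0]$.*

**Proof.** Choose $x$ with $\int_{f_0^{-1}(B_2(x))}|A|^2>\varepsilon_0$, and let $\zeta=\tilde\eta((f-x)/2)$. Use (1.3) and move both derivatives off $V$. This gives

$$
\Big|\frac d{dt}\int|A|^2\zeta\Big|\le C\int|V|\big(|\nabla^2A|+|\nabla A|+|A|+|A|^3\big)\le C\|V\|_2\,y^{1/2}.
$$

By (2.7), the integral $\int|A|^2\zeta$ changes by at most $C\sqrt{d_0}$. For small $d_0$ it stays above $\varepsilon_0/2$. By (A.5) the area of $[\zeta>0]$ is at most $C(\Lambda)$, and the claim follows. ∎

## 3.2 Surfaces near the Wulff shape

A closed surface with $A>0$ is described by its support function $h=\langle f,\nu\rangle\circ\nu^{-1}$ on $S^2$. With $Q[h]=\nabla^2_{S^2}h+h\,\mathrm{id}$ we have $A^{-1}=Q[h]$ and $Q[\gamma]=G$. The anisotropic area and the enclosed volume are

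$$
\mathcal F=\int_{S^2}\gamma\det Q[h],\qquad\mathcal V=\frac13\int_{S^2}h\det Q[h].
$$

Let $\mathcal F_1$ be the value of $\mathcal F$ at $h=\gamma$. Minkowski's inequality for mixed volumes says that

$$
\mathcal D:=\mathcal F-(9\mathcal F_1\mathcal V^2)^{1/3}\ge0,
$$

with equality at $h=\gamma$.

**Lemma 3.3.** *There is $\delta_0>0$ such that $\|h-\gamma\|_{C^2}\le\delta_0$ implies $Q[h]\ge\frac12G$ and*

$$
\mathcal E\le C\|\mathbf W\|_2^2,\qquad\mathcal E+\mathcal D\le C\|\nabla H\|_2^2 .\tag{3.2}
$$

*The constants are locally uniform in the data.*

**Proof.** Let $\mathcal N$ be the span of $\gamma$ and the three coordinate functions. For $u\in H^2(S^2)$ put $U=Q[u]G^{-1}$. This endomorphism is diagonalizable, with real eigenvalues $\lambda_1,\lambda_2$. We first show that $u\perp\mathcal N$ in $L^2(S^2)$ implies

$$
\|u\|_{H^2}\le C\|U^\circ\|_2,\qquad\|u\|_{H^2}\le C\inf_{a\in\mathbb R}\|\operatorname{tr}U-a\|_2 .\tag{3.3}
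$$

The operators $u\mapsto U^\circ$ and $u\mapsto\operatorname{tr}U$ have injective principal symbols, and the mean of $\operatorname{tr}U$ is bounded by $C\|u\|_2$. So (3.3) holds with an additional term $C\|u\|_2$. By Rellich's theorem it remains to show that both kernels equal $\mathcal N$. The same compactness argument applies along a convergent sequence of data, which gives the local uniformity.

Suppose that $U^\circ=0$. Then $Q[u]=\lambda G$ for a function $\lambda$. For the $1$-homogeneous extensions this says $d(Du)=\lambda\,d(D\gamma)$ on $S^2$. Hence $d\lambda\wedge d(D\gamma)=0$, so $\lambda$ is constant and $u-\lambda\gamma$ is linear.

Suppose that $\operatorname{tr}U$ is constant. Here we use Hilbert's classical argument. After subtracting a multiple of $\gamma$ we have $\operatorname{tr}U=0$. Since $\operatorname{cof}Q[u]$ is divergence free,

$$
2\int_{S^2}\gamma\det Q[u]=\int_{S^2}u\operatorname{tr}(\operatorname{cof}Q[u]\,G)=\int_{S^2}u\det G\operatorname{tr}U=0 .
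$$

But $\det Q[u]=-\lambda_1^2\det G$. Thus $U=0$ and $u$ is linear. This proves (3.3).

Now let $h$ be as in the statement. After a translation and a scaling by a factor close to $1$, we have $h=\gamma+u$ with $u\perp\mathcal N$ and $\|u\|_{C^2}\le C\delta_0$. Then $\kappa_i=(1+\lambda_i)^{-1}$, and

$$
\mathcal E=\frac14\int_{S^2}m\det G\,\frac{(\lambda_1-\lambda_2)^2}{(1+\lambda_1)(1+\lambda_2)} .
$$

By (3.3), $\mathcal E$ is comparable to $\|u\|_{H^2}^2$.

Consider the family $\gamma+su$, whose normal velocity is $u\circ\nu$. At $s=1$ the derivative of the integrand above is $(\kappa_1+\kappa_2)$ times the integrand, and $\kappa_1+\kappa_2\ge1$ for small $\delta_0$. Therefore

$$
\mathcal E\le\int\mathbf W\,(u\circ\nu)\le C\|\mathbf W\|_2\,\mathcal E^{1/2},
$$

which is the first inequality in (3.2).

Next, $H=2-\operatorname{tr}U+O(|U|^2)$. The second estimate in (3.3) and Poincaré's inequality give $\|u\|_{H^2}\le C\|\nabla H\|_2$ for small $\delta_0$. Finally, $\mathcal F$ and $\mathcal V$ are polynomials in $u$ whose nonlinear parts are bounded by $C\|u\|_{H^2}^2$. Since $\mathcal D$ has its minimum $0$ at $u=0$, it follows that $\mathcal D\le C\|u\|_{H^2}^2$. This proves the second inequality in (3.2). ∎

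## 3.3 Convergence for small energy

**Proof of Theorem 2.** It suffices to show that any sequence of flows $f_j$ with $\mathcal E(f_j(0))\to0$ contains flows that converge as claimed.

*Step 1: the flows come close to a Wulff surface.* Scale each flow so that $1$ is a concentration radius at $t=0$. By (1.1) the total curvature is uniformly bounded. Put $t_1=c_0/2$. Theorem 1 bounds all $\nabla^kA$ on $[t_1,2t_1]$, uniformly in $j$. For large $j$, Lemmas 3.1 and 3.2 give

$$
\mathcal E(f_j(t_1))\to0,\qquad\|A_j(t_1)\|_\infty\ge c_1 .
$$

Take base points where $|A_j(t_1)|$ is largest, and translate them to the origin. A subsequence converges to a complete umbilic immersion with $A\not\equiv0$. By Lemma 1.2 this is a Wulff surface, so the convergence is global.

After a translation, a fixed scaling and possibly the reflection $f\mapsto-f$, we may assume that the support functions satisfy $h_j(t_1)\to\gamma$ smoothly. We keep the name $t_1$ for the rescaled time and drop the index $j$.

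*Step 2: uniform estimates while the flow stays close.* Let $[t_1,t_2)$ be the maximal interval on which $A>0$ and $\|h-\gamma\|_{C^2}<\delta_0$. On it, $|A|$ and $\int|A|^2$ are bounded. By (A.5), Theorem 1 applies at every time of this interval with a fixed radius $\varrho$, which we choose so that $c_0\varrho^4\le t_1$. Together with Step 1, this bounds all $\nabla^kA$ on $[t_1,t_2)$ independently of $j$. It also shows that $t_2<T$ if $t_2<\infty$.

*Step 3: decay.* Put

$$
(L,Z)=(\mathcal E,\|V\|_2)\ \text{ for (W)},\qquad(L,Z)=(\mathcal D,\|\nabla H\|_2)\ \text{ for (SD)}.
$$

Along (SD) the volume is constant and $\frac d{dt}\mathcal F=\int HV=-\int\langle B\nabla H,\nabla H\rangle$. With (3.1) and (3.2), both flows satisfy on $[t_1,t_2)$

$$
L'\le-cZ^2,\qquad0\le L\le CZ^2 .
$$

So $L$ decays exponentially. Hölder's inequality on consecutive unit time intervals then gives

$$
\int_t^{t_2}Z^{1/2}\,ds\le CL(t)^{1/4}.
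$$

The support function evolves by $\partial_th=V\circ\nu^{-1}$. Interpolating on $S^2$ between the $L^2$ norm $Z$ and the bounds of Step 2 gives $\|\partial_th\|_{C^k}\le C_kZ^{1/2}$ for every $k$. For (SD) we interpolate $\nabla H$ and use that $V$ is linear in it. Consequently

$$
\|h(s)-h(t)\|_{C^k}\le C_kL(t_1)^{1/4}e^{-c(t-t_1)}\qquad\text{for }t_1\le t\le s<t_2 .\tag{3.4}
$$

Since $L(t_1)\to0$ as $j\to\infty$, we have $\|h-\gamma\|_{C^2}\le\delta_0/2$ on $[t_1,t_2)$ for large $j$. Hence $t_2=\infty$.

By (3.4), $h(t)$ converges exponentially in every $C^k$. The limit has $Z=0$, so it is a Wulff surface by (3.2) and Lemma 1.2. All derivatives of $V$ are integrable in time, with exponentially small tails. By (1.3) the maps $f_t$ themselves therefore converge smoothly and exponentially. ∎

## 3.4 Blow-up and the energy threshold

**Proof of Theorem 3, part 1.** By (3.1) and (1.1), the total curvature is bounded on $[0,T)$. Take any times $t_j\to T$ and concentration radii $\varrho_j$ at these times. By Theorem 1 the flows

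$$
f_j(\cdot,s)=\varrho_j^{-1}f(\cdot,t_j+\varrho_j^4s)
$$

exist on $[0,c_0]$, with uniform bounds for all $\nabla^kA$ on $[c_0/2,c_0]$. Since $\mathcal E(f_t)$ is monotone and bounded, (3.1) gives $\int_0^{c_0}\!\int V_j^2\to0$.

Choose $s_j\in[c_0/2,c_0]$ with $\|V_j(s_j)\|_2\to0$. Take base points where $|A_j(s_j)|$ is largest, and translate them to the origin. A subsequence converges to a complete critical immersion $\hat f$ with bounded $A$, finite total curvature and $\mathcal E(\hat f)\le\lim\mathcal E(f_t)$. By Lemma 3.2 its shape operator does not vanish identically.

If $\hat f$ is not umbilic, it belongs to $\mathcal C$. Otherwise it is a Wulff surface and the convergence is global. Then $\mathcal E(f_t)\to0$, and Theorem 2 applies. ∎

For the remaining parts we need a compactness property of $\mathcal C$.

**Lemma 3.4.** *Let $(\gamma_j,m_j)\to(\gamma,m)$ smoothly, and let $f_j$ belong to the class $\mathcal C$ for $(\gamma_j,m_j)$. After scaling and translation, a subsequence converges to a complete non-umbilic critical immersion for $(\gamma,m)$.*

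**Proof.** Scale so that $\sup|A_j|=1$, and choose base points with $|A_j|\ge\frac12$. Near every point, the surface is the graph of a function $v$ over a disc of fixed radius, with a fixed $C^2$ bound. By (2.1), the equation $\mathbf W=0$ takes the form

$$
a^{ijkl}(Dv)\,\partial_{ijkl}v=F_1(Dv,D^2v)\cdot D^3v+F_0(Dv,D^2v).
$$

It is uniformly elliptic, its leading coefficients are Lipschitz, and $F_0,F_1$ are bounded. Interior $L^p$ estimates followed by Schauder estimates bound all derivatives of $v$. A subsequence therefore converges to a complete critical immersion with $A\not\equiv0$.

If the limit were umbilic, it would be a Wulff surface and the convergence would be global. After normalization, Lemma 3.3 would apply to $f_j$ for large $j$ and give $\mathcal E(f_j)=0$. This contradicts $f_j\in\mathcal C$. ∎

**Proof of Theorem 3, part 2.** If $\mathcal E_*=0$, then Lemma 3.4 with constant data gives a non-umbilic limit with $\mathcal E=0$, which is impossible. The second assertion follows from part 1. ∎

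Part 3 uses the following results from the isotropic theory. We write $K$ for the Gauss curvature.

**(a)** [MS, Section 4]. A complete connected noncompact oriented immersed surface with $\int|A|^2<\infty$ is proper, and is conformally a closed surface of some genus $\mathfrak g$ with finitely many punctures. Its ends have multiplicities $d_i\ge1$, its area in $B_R$ is asymptotic to $\pi R^2\sum d_i$, and

$$
\int K=2\pi\Big(2-2\mathfrak g-\sum_i(1+d_i)\Big).
$$

**(b)** [KS04, Section 4]. Let a compact surface in $\mathbb R^3$ be a smooth Willmore immersion away from a single point. If it has area density one at that point and $\int|A|^2<\infty$, then the singularity is removable.

**(c)** [Br]. A Willmore sphere in $\mathbb R^3$ with $\mathcal W<8\pi$ is round.

**Proof of Theorem 3, part 3.** As $(\gamma,m)\to(1,1)$ we have $W_0\to4\pi$. By (0.1) and part 2 it suffices to show that $\liminf\mathcal E_*\ge4\pi$. Suppose instead that $(\gamma_j,m_j)\to(1,1)$ and that there are $f_j$ in the corresponding classes with $\mathcal E(f_j)\le4\pi-\delta'$ for some $\delta'>0$.

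The expression $m_j(\kappa_1-\kappa_2)^2$ is a quadratic form in $A$, and it converges uniformly to $|A|^2-2K$. For large $j$ we thus have

$$
\tfrac12|A|^2\le m_j(\kappa_1-\kappa_2)^2+2K .
$$

By (a) or Gauss–Bonnet, $\int K\le4\pi$. Hence $\int|A_j|^2$ is uniformly bounded. Lemma 3.4 now gives a complete non-umbilic isotropic Willmore surface with finite total curvature and

$$
\mathcal E=\mathcal W-\int K<4\pi .
$$

We exclude it by the argument of [KS04].

If the surface is compact, then $\mathcal W\ge4\pi$ forces $\mathfrak g=0$, and so $\mathcal W<8\pi$. This contradicts (c).

If it is noncompact, then (a) forces $\mathfrak g=0$ and a single end of multiplicity one. Put the origin off the surface and invert. The image is a Willmore surface with one singular point, which has density one by the area growth in (a). The energy $\mathcal E$ is unchanged by the inversion. The total curvature of the image is finite, because Simon's monotonicity formula [Si] gives $\int\langle f,\nu\rangle^2|f|^{-4}<\infty$. By (b) the image closes up to a smooth Willmore sphere, with $\mathcal W=\mathcal E+4\pi<8\pi$. It is not umbilic, which again contradicts (c). ∎

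# Appendix. Interpolation inequalities

Let $f$ be a closed immersed surface in $\mathbb R^3$, let $\phi$ be a tensor field, and let $0\le\eta\le1$. The constants below do not depend on $f$. Kuwert and Schätzle [KS02, Lemmas 4.2 and 4.3] derive from the Michael–Simon inequality that

$$
\int(|A|^6+|A|^2|\nabla A|^2)\eta^4\le C\int_{[\eta>0]}|A|^2\int(|\nabla^2A|^2+|A|^6)\eta^4+C\|\nabla\eta\|_\infty^4\Big(\int_{[\eta>0]}|A|^2\Big)^2,\tag{A.1}
$$

$$
\|\phi\|_\infty^4\le C\|\phi\|_2^2\Big(\|\nabla^2\phi\|_2^2+\int|\phi|^2|A|^4\Big).\tag{A.2}
$$

Hamilton's inequalities [Ha, Section 12] state, for $1\le i\le k$, that

$$
\|\nabla^iA\|_{2k/i}\le CM^{1-i/k}N_k^{i/k},\tag{A.3}
$$

$$
N_i\le CN_0^{1-i/k}N_k^{i/k}.\tag{A.4}
$$

Simon's monotonicity formula [Si] gives, for all $x$ and $r$,

$$
\mu\big(f^{-1}(B_r(x))\big)\le Cr^2\int|A|^2 .\tag{A.5}
$$

The anisotropic equations also produce products with an odd total number of derivatives. The next lemma covers both parities.

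**Lemma A.1.** *Let $l\ge2$, $i_1+\dots+i_l=d$ and $i_j\le\lceil d/2\rceil$ for all $j$. Then*

$$
\int|\nabla^{i_1}A|\cdots|\nabla^{i_l}A|\le CM^{l-2}N_{\lfloor d/2\rfloor}N_{\lceil d/2\rceil}.
$$

**Proof.** The case $d=0$ is immediate. For $d=2k>0$, use Hölder's inequality with exponents $2k/i_j$ and then (A.3).

Let $d=2k+1$. If some $i_j$ equals $k+1$, split off that factor by the Cauchy–Schwarz inequality and apply the even case to the square of the remaining product.

Otherwise all $i_j\le k$. For $1\le i\le k$, interpolation of Lebesgue norms and (A.3) give

$$
\|\nabla^iA\|_{d/i}\le\|\nabla^iA\|_{2k/i}^{k/d}\,\|\nabla^iA\|_{2(k+1)/i}^{(k+1)/d}\le CM^{1-2i/d}(N_kN_{k+1})^{i/d}.
$$

Hölder's inequality with exponents $d/i_j$ completes the proof. ∎
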